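\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
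\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Global embeddings of mixed objects\\ into log pure objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kato, Nakayama and Usui showed that a graded-polarizable log mixed Hodge structure is, locally on the base, contained in a polarized log Hodge structure on the product of the base with the standard log point. We show that the embedding exists globally once the log point is twisted by a torsor of biextensions. The twist cannot be omitted in general, and over a field of coefficients we determine all twists that work. The new monodromy operator has the least possible order of nilpotence, and the rank is singly, instead of doubly, exponential in the length of the weight filtration.
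\end{abstract}

\section*{Introduction}

\begin{para}
Let $S$ be the standard log point, and let $H$ be a log mixed Hodge structure, or a log variation of mixed Hodge structure, on a base $X$, with polarizable graded quotients. Kato, Nakayama and Usui proved that, \emph{locally on $X$}, $H$ is embedded in a polarized pure object on $X\times S$ (\cite{KNU} Theorem 1.2). This extends their earlier result on nilpotent orbits (\cite{KNU08} Proposition 4.1). The subject of this paper is the global problem.
\end{para}

\begin{para}\label{ex}
An example shows what form a global statement must take. Let $X$ be a smooth divisor in a complex manifold, with conormal bundle $L$. The limit along $X$ of a polarized variation on the complement lives on a bundle of log points $X_L$ over $X$, and this bundle is $X\times S$ only if $L$ is trivial.

Now let $X$ be an elliptic curve, and let $H$ be the tautological extension of $\Z$ by $H_1(X,\Z)$ on $X=\Ext^1(\Z,H_1(X,\Z))$. We will see that $H$ is contained in no polarized log variation on $X\times S$, but that it is contained in one on $X_L$ for a suitable $L$.
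\end{para}

\begin{para}
Our main result (Theorem \ref{main}) gives a global embedding into a twisted pure object, for every base and every coefficient ring allowed in \cite{KNU}. Theorem \ref{crit} says which twists can occur. As consequences, we decide when no twist is needed for variations on a compact K\"ahler manifold, and we show that on a projective manifold a single line bundle serves for all $H$ (Theorem \ref{special}).

The main result is stronger than \cite{KNU} Theorem 1.2 even locally. Suppose that $H$ has rank $r\geq2$ and weights in $[w-n,w]$. Our pure object satisfies $N^{n+1}=0$, which is optimal, and has rank at most $8r^{2n+1}$. The construction of \cite{KNU} gives in general $N^{2^{n-1}}\neq0$ and a rank of degree $2^{n+1}-1$ in $r$. Over $\Z$, we also remove the hypothesis that the given polarizations are perfect.
\end{para}

\begin{para}
The biextension line bundle was studied by Hain \cite{H1}. See \cite{H2}, \cite{PP} for its curvature, and \cite{H2} for Lear's extension of it to the boundary. The product of these bundles over adjacent weights, which is our twist, is the theta bundle of Bakker--Brunebarbe--Tsimerman \cite{BBT}. Green--Griffiths--Robles \cite{GGR} related such bundles to the normal bundles of boundary divisors, along subvarieties on which the graded quotients are constant. Proposition \ref{nec} is a version of their relation. The local existence of self-dual biextensions in Section \ref{s:bi} is essentially in \cite{KNU} Sections 4 and 5, and in Section \ref{s:pf} we use Zarhin's trick \cite{Z}.

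The main new step is Section \ref{s:con}. Instead of the induction on weights of \cite{KNU}, we write down a Gaussian kernel on a space of splittings of the weight filtration. The pure objects are the images of its homogeneous components.
\end{para}

\section{The results}\label{s:res}

\begin{para}\label{set}
Let $X$ be an object of the category $\mathcal B(\log)$ of \cite{KU} 3.2, for example an fs log analytic space. Let $\tau:X^{\log}\to X$ be the projection. Let $R$ be a subring of $\R$, and put $R_\Q=R\otimes\Q$. As in \cite{KNU}, we treat two situations in parallel. For the definitions, see \cite{KU} 2.6 and \cite{KNU3} 1.3.

\medskip

(1) A \emph{mixed object} is an $R$-log mixed Hodge structure, and a PLH is an $R$-polarized log Hodge structure. Only the small Griffiths transversality is required.

(2) These words denote the corresponding log variations. That is, the big Griffiths transversality is required.

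\medskip

\noindent The graded quotients $\gr^W_k$ of a mixed object are always assumed to be polarizable and locally free over $R$. We identify the module $R(m)$ with $R$ by $(2\pi i)^m$. Polarizations satisfy $i^{p-q}\langle u,\bar u\rangle>0$ for $u\ne0$ of type $(p,q)$.

Throughout, $H$ is a mixed object of rank $r$ on $X$ with
$$W_wH=H,\qquad W_{w-n-1}H=0.$$
We fix polarizations of the $\gr^W_kH$ and assume that they are perfect over $R_\Q$. This is automatic if $R=\Z$ or if $R$ is a field.
\end{para}

\begin{para}\label{tw}
Put $\cE=\tau_*(\cO_X^{\log}/R)$, and put $z_f=(2\pi i)^{-1}\log f$ for $f\in M_X^{\gp}$. Since $\tau_*\cO_X^{\log}=\cO_X$ and $R^1\tau_*\Z=M_X^{\gp}/\cO_X^\times$, a section of $\cE$ is locally of the form $g+\sum r_jz_{f_j}$ with $g\in\cO_X$ and $r_j\in R$. For $R=\Z$ we have $\cE=M_X^{\gp}$.

Consider a mixed object $V$ with a morphism $N:V\otimes\Q\to V(-1)\otimes\Q$ such that $\exp(RN)$ preserves $V_R$. For a section $\ell$ of $\cE$, let $V^\ell$ have the same $V_\cO$, $W$, $F$, $N$, and the local system $\exp(\ell N)V_R\subset\cO_X^{\log}\otimes V_\cO$. It is a mixed object (\ref{twok}).

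Let $T$ be an $\cE$-torsor on $X$. A \emph{$T$-object} $V$ consists of $(V_\cO,W,F,N)$ on the whole of $X$ and, for each local section $t$ of $T$, a pair $(V_t,N)$ as above with these underlying data. We require compatibility with restriction, and $V_{t+\ell}=(V_t)^\ell$. A morphism is a map of vector bundles which commutes with $N$ and is a morphism of mixed objects for each $t$. Mixed objects are the $T$-objects with $N=0$.
\end{para}

\begin{para}\label{pure}
Let $V$ be a $T$-object with a non-degenerate $(-1)^w$-symmetric morphism $\langle\cdot,\cdot\rangle:V\otimes V\to R(-w)$. We call $V$ \emph{$T$-pure of weight $w$} if $W=W(N)[-w]$ and if, for each $k\geq0$, $\langle u,N^kv\rangle$ polarizes the primitive part of $\gr^W_{w+k}V$. Here $W(N)$ is the monodromy filtration, and the conditions are read over the fraction field of $R$.

Let $q$ be the generator of the log structure of $S$. For $t\in T(U)$, the local system $\exp(-z_qN)V_{t,R}$ on $(U\times S)^{\log}$ has monodromy $\exp N$ along $S^{\log}$. We call $t$ \emph{good} if this local system, with $F$ and $\langle\cdot,\cdot\rangle$, is a PLH of weight $w$ on $U\times S$. The following holds by \cite{KNU} Theorem 3.2 and Propositions 2.1 and 3.5.

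\medskip

(A) If $V$ is $T$-pure, $t\in T(U)$ and $x\in U$, then $t-z_f$ is good near $x$ for some $f\in M_{X,x}$.

(B) Every PLH on $U\times S$ is obtained in this way, from a unique $T$-pure object on $U$ for which $t$ is good.

\medskip

\noindent Replacing $t$ by $t-z_f$ with $f\in M_X$ amounts to the pullback by $q\mapsto qf$, so it preserves goodness. Thus a $T$-pure object is a family of PLH on spaces $U\times S$, glued by the changes of $\log q$ prescribed by $T$.

For a line bundle $L$ on $X$, let $X_L$ be obtained by gluing the spaces $U\times S$, with $q$ running over the local generators of $L$. Let $T(L)$ be the torsor induced from that of the generators of $L$ by $\cO_X^\times\to\cE$, $f\mapsto z_f$. A PLH on $X_L$ is the same as a $T(L)$-pure object for which the generators of $L$ are good. We say that $H$ is \emph{embedded} in it if $H$ is a subobject of this $T(L)$-object. For $L=\cO_X$, this means the conditions (a) and (b) of \cite{KNU} Theorem 1.2.
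\end{para}

\begin{para}\label{ht}
A \emph{polarized extension} $(E,\beta)$ is an exact sequence of mixed objects
$$0\to Q\to E\overset{c}\to R\to0$$
with $Q$ of weight $-1$, together with an $R$-valued polarization $\beta$ of $Q$. In Section \ref{s:bi} we attach to it an $\cE$-torsor $T(E,\beta)$. Let $h(E,\beta)\in H^1(X,\cE)$ be its class, and let $\cH(X)$ be the set of all such classes.

The extensions $W_kH/W_{k-2}H$ together form a polarized extension $(E_H,\beta_1)$, see \ref{EH}. We denote its torsor by $T_H$ and its class by $h(H)$.
\end{para}

\begin{thm}\label{main}
In both situations of $\ref{set}$, there are, globally on $X$, a $T_H$-pure object $H'$ of weight $w$ and an injective morphism $H\to H'$ with the following properties.

\medskip

{\rm (i)} The local systems $H'_R$ and $H'_R/H_R$ are locally free, and the pairing of $H'$ is perfect over $R$.

{\rm (ii)} The filtrations $F$ and $W$ of $H$ are induced by $F$ and $W(N)[-w]$ of $H'$.

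{\rm (iii)} $N^{n+1}=0$ on $H'$.

{\rm (iv)} $\rank H'\leq 8r\binom{r^2-r+n+1}{n}$, which is at most $8r^{2n+1}$ if $r\geq2$. The factor $8$ can be omitted if $\Q\subset R$.
\end{thm}

\begin{cor}\label{line}
Assume one of the following.

{\rm (a)} $R=\Z$, and the log structure of $X$ is trivial.

{\rm (b)} $R=\Z$ or $\Q$, and $X$ is a compact complex manifold with the log structure of a normal crossing divisor $D$.

Then, for some line bundle $L$ on $X$, $H$ is embedded in a PLH $H'$ of weight $w$ on $X_L$ which satisfies {\rm (i)--(iv)}.
\end{cor}

\begin{thm}\label{crit}
Assume that $R$ is a field, $X$ is connected, and $H$ has at least two weights. For an $\cE$-torsor $T$, the following are equivalent.

{\rm (a)} $H$ is a subobject of a $T$-pure object of some weight.

{\rm (b)} $H$ is a subobject of a $T$-pure object of weight $w$ with $N^{n+1}=0$.

{\rm (c)} $[T]-\varepsilon\,h(H)\in\cH(X)$ for some rational number $\varepsilon>0$.
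\end{thm}

\begin{thm}\label{special}
{\rm (a)} In the situation $(1)$, if the log structure of $X$ is trivial, then $H$ is globally embedded in a PLH of weight $w$ on $X\times S$ which satisfies {\rm (i)--(iv)}.

{\rm (b)} In the situation $(2)$, let $R$ be a field and let $X$ be a compact K\"ahler manifold with the trivial log structure. Then $H$ is embedded in a PLH on $X\times S$ if and only if, for every $k$, the extension of local systems $W_kH_R/W_{k-2}H_R$ splits.

{\rm (c)} There is a $\Z$-log variation of rank $3$ on a compact fs log analytic space $X$ which is embedded in no PLH on $X\times S$, in either situation.

{\rm (d)} Let $R=\Q$, and let $X$ be a connected projective manifold with the log structure of a normal crossing divisor $D$, possibly empty. There is a line bundle $L$, independent of $H$, such that every $H$ is embedded in a PLH of weight $w$ on $X_{L(mD)}$ for $m\gg0$. In particular, $X$ has a Zariski open covering, independent of $H$, such that $H$ is embedded in a PLH on $U\times S$ for each member $U$.
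\end{thm}

\begin{prop}\label{low}
Let $n,a\geq1$. In the situation $(2)$ with $R=\Z$, there is an $H$ of rank $r=5a$ with weights in $[-n,0]$ on an abelian variety $X$ such that every PLH on any $X_L$ in which $H$ is embedded has rank at least $(r/5)^{n+1}/\sqrt{n!}$.
\end{prop}

\begin{rem}
(1) Restricting Theorem \ref{main} to the domain of a good section gives \cite{KNU} Theorem 1.2.

(2) The exponent in (iii) is optimal whenever $\gr^W_wH$ and $\gr^W_{w-n}H$ are non-zero. Indeed, if $H'\supset H$ has weight $w'$, then $H\subset\Ker N\subset W_{w'}H'$ gives $w'\geq w$, and $W_{w-n}H'\neq0$ gives $N^{w'-w+n}\neq0$.

(3) Each step of the induction in \cite{KNU} Section 6 replaces the rank $\rho$ by $\rho(a\rho+2)$, where $a$ is the rank of the next graded quotient. It also at least doubles the largest $k$ with $N^k\ne0$. This gives the figures quoted in the Introduction.

(4) For fixed $n$, the best exponent of $r$ in (iv) lies between $n+1$ and $2n+1$. We do not determine it.
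\end{rem}

\section{Preparation on twisted objects}

\begin{para}\label{twok}
We check that $V^\ell$ in \ref{tw} is a mixed object. Its graded quotients are those of $V$. Its connection and the logarithms of its local monodromies differ from those of $V$ by multiples of $N$. Being a morphism $V\to V(-1)$, the operator $N$ lowers $F$ by $1$, and lowers $W$ and all relative monodromy filtrations by $2$. So the Griffiths transversality is preserved, and the relative monodromy filtrations of $V$ serve also for $V^\ell$.
\end{para}

\begin{lem}\label{ab}
Let $R$ be a field. The $T$-objects form an abelian category with tensor products and duals. Morphisms are strict for $W$ and $F$, and $\gr^W$ is an exact tensor functor to the category of mixed objects.
\end{lem}

\begin{proof}
Linear algebra operations commute with twisting, where $N$ acts on tensor products as a derivation. So it suffices to treat mixed objects. Over an fs log point, the statement is Kashiwara's theorem on infinitesimal mixed Hodge modules (\cite{Ka} Sections 4 and 5).

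For a general $X$, let $I$ be the image local system of a morphism $V\to V'$. By the case of a point, the complex of vector bundles
$$F^pW_kV_\cO\to W_kI_\cO\to V'_\cO/F^p$$
is exact on each fiber. By Nakayama's lemma it is exact, and both arrows have locally free cokernels. Hence the filtrations induced on the kernel, the image and the cokernel consist of subbundles and commute with restriction to points. The Griffiths transversality is inherited, and the other conditions are checked at points. A polarization restricts to a polarization on a subobject and on its orthogonal complement, which gives the polarizability.
\end{proof}

\begin{para}\label{pol}
Let $R$ be a field, and let $\Phi$ polarize a mixed object $V$ with the single weight $k$. Any $(-1)^k$-symmetric morphism $\sigma:V\otimes V\to R(-k)$ is of the form $\Phi(\cdot,g\,\cdot)$ for an endomorphism $g$ of $V$. On each specialization to a polarized Hodge structure, $g$ is self-adjoint for the Hodge metric. So its eigenvalues are real, they are locally constant on $X$, and $\sigma$ is a polarization if and only if they are positive.
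\end{para}

\section{The torsor of biextensions}\label{s:bi}

\begin{para}
A \emph{biextension} of a polarized extension $(E,\beta)$ is an exact sequence of mixed objects $0\to R(1)\to B\to E\to0$ with an alternating morphism $\langle\cdot,\cdot\rangle:B\otimes B\to R(1)$ which induces $\beta$ on $Q$ and satisfies $\langle b,e\rangle=c(b)$. Here $e$ is the base of $R(1)\subset B$. We put $N(b)=c(b)e$.
\end{para}

\begin{prop}\label{bi}
Biextensions of $(E,\beta)$ exist locally on $X$. For two biextensions $B$ and $B'$, there are a unique section $\ell$ of $\cE$ and a unique isomorphism of biextensions $B^\ell\cong B'$.
\end{prop}

\begin{proof}
A local section $b_0$ of $B_R$ with $c(b_0)=1$ gives a decomposition $B_R=Rb_0\oplus Q_R\oplus Re$, where $Q_R$ is the annihilator of $b_0$ and $e$. The pairing is
\begin{equation}\label{e:form}
\langle cb_0+x+ze,\ c'b_0+x'+z'e\rangle=cz'-c'z+\beta(x,x').
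\end{equation}
So a stalk of $B_R$ is determined up to isomorphism by that of $(E_R,c,\beta)$, and every automorphism of the latter lifts. The lifts of the identity are the elements of $\exp(RN)$.

The same holds for $B_\cO$. If $b_0\in F^0B_\cO$, the decomposition is one of filtered bundles, since the projection $b\mapsto c(b)b_0+\langle b_0,b\rangle e$ preserves $F$. Also, $\exp(gN)$ preserves $F$ only for $g=0$. Hence there is a unique filtered isomorphism $B_\cO\cong B'_\cO$ over $E_\cO$ which respects the pairings. Under it, $B'_R=\exp(\ell N)B_R$ for a unique section $\ell$ of $\cO_X^{\log}/R$. This proves the second assertion.

We construct $B$ near a point $x$. Lift the actions on $E_R$ of a base of $\pi_1(\tau^{-1}(x))$ to the module with the pairing \eqref{e:form}. The lifts are unipotent. Let $N_j$ be their logarithms. Then $[N_i,N_j]=\mu N$, where for any $b$ with $c(b)=1$ and image $\bar b\in E_\R$,
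$$\mu=\langle b,[N_i,N_j]b\rangle=-2\beta(N_i\bar b,N_j\bar b).$$
Let $M$ be the relative monodromy filtration of $E_\R$ for the interior of the monodromy cone, and take $\bar b\in M_0$. Then $N_j\bar b\in M_{-2}Q_\R$, and this subspace is isotropic. So $\mu=0$, and the lifts commute. They define a local system $B_R$ on $\tau^{-1}(x)$. It extends, with its structures, over a neighborhood of $x$, and $B_\cO=\tau_*(\cO_X^{\log}\otimes B_R)$ is a vector bundle by unipotence (cf.\ \cite{KNU} 2.5, 2.6).

Choose $b_0\in B_\cO$ which lifts a section of $F^0E_\cO$ with $c=1$. Give $B_\cO=\cO b_0\oplus Q_\cO\oplus\cO e$ the direct sum filtration. For $p\leq-1$, $F^pB$ is the inverse image of $F^pE$. So the Griffiths transversality of $F^pB$ for $p\leq0$ follows from that of $E$. For $p\geq1$ it follows by duality, since $F^pB$ is the annihilator of $F^{-p}B$. Finally, $B/W_{-2}B=E$ and $W_{-1}B_\R\cong E_\R^*(1)$ have admissible local monodromy, and by \cite{KNU} Lemma 4.5 this implies that $B$ has too.
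\end{proof}

\begin{para}\label{add}
The isomorphism classes of local biextensions therefore form an $\cE$-torsor $T(E,\beta)$, compatible with pullback. The biextensions themselves form a $T(E,\beta)$-object $B$. The class $h(E,\beta)$ has the following properties.

(a) $h(E_1\times_RE_2,\beta\oplus\beta')=h(E_1,\beta)+h(E_2,\beta')$. Indeed, biextensions $B_1$, $B_2$ give the biextension $(B_1\times_RB_2)/R(e,-e)$, and twists add.

(b) $h(E,\beta)=0$ if $E$ splits.

(c) If $R$ is a field and $a\in R_{>0}$, then $h(E,a\beta)=a\,h(E,\beta)$. Indeed, replace $\langle\cdot,\cdot\rangle$, $e$, $N$ by $a\langle\cdot,\cdot\rangle$, $e/a$, $N/a$.

Thus $\cH(X)$ is a convex cone when $R$ is a field.
\end{para}

\begin{para}\label{EH}
For $k\geq1$, put $\fu_k=\bigoplus_j\Hom(\gr^W_jH,\gr^W_{j-k}H)$. It has weight $-k$, and it has an induced polarization $\beta_k$ which is perfect over $R_\Q$. We multiply $\beta_1$ by any locally constant positive integer which makes it $R$-valued. Put
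$$A_H=\{(c,s)\in R\oplus W_0\Hom(\gr^WH,H)\mid \gr^W(s)=c\cdot\id\},\qquad E_H=A_H/W_{-2}A_H.$$
The elements of $A_H$ with $c=1$ are the splittings of $W$. An element of $E_H$ consists of $c$ and of maps $\gr^W_kH\to W_kH/W_{k-2}H$ which lift $c\cdot\id$. So $E_H$ is an extension of $R$ by $\fu_1$.
\end{para}

\begin{para}\label{curv}
We recall the Chern form of $T(E,\beta)$ (cf.\ \cite{H2}, \cite{PP}). Suppose that we are in the situation (2), and that $X$ is a manifold with the trivial log structure. Since $Q_\R\cong Q_\C/F^0$, there is a unique $C^\infty$ section $\sigma$ of $E_\R$ which lies in $F^0$ and has $c(\sigma)=1$. Put
$$\eta=d\sigma,\qquad\omega=\beta(\eta\wedge\eta).$$
The form $\eta^{0,1}$ has values in $F^0Q$, and its conjugate $\eta^{1,0}$ has values in $F^{-1}Q$. So $\eta^{1,0}$ has values in $Q^{-1,0}$. Hence \emph{$\omega$ is a semi-definite real $(1,1)$-form whose null space is the kernel of $\eta$}.

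\emph{If $T(E,\beta)\cong T(L)$, then $\omega$ represents $\pm c_1(L)$.} Indeed, $B$ then gives a local system on the circle bundle $X_L^{\log}$, with monodromy $\exp N$ along the fibers. Lift $\sigma$ to a real $C^\infty$ section $b$ of it. By \eqref{e:form}, the form $\langle b,db\rangle$ has integral $\pm1$ on each fiber, and its differential is the pullback of $\omega$.
\end{para}

\section{Construction of pure objects from a kernel}\label{s:con}

In this section $R$ is a field. We prove the following.

\begin{prop}\label{key}
Let $(E,\beta)$ be a polarized extension with a morphism $\pi:E\to E_H$ compatible with $c$. Put $T=T(E,\beta)$. Then $H$ is a subobject of a $T$-pure object of weight $w$ with $N^{n+1}=0$.
\end{prop}

The isomorphism class of the stalk of $(\gr^WH,Q,\gr^W\pi)$, with the polarizations, is locally constant on $X$. So we may assume that it is constant. Below, ``$k$ even'' means $k=2,4,\dots$, and ``$k$ odd'' means $k=3,5,\dots$.

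\begin{para}\label{Y}
Consider the $T$-object
$$A=(B\times_{E_H}A_H)\oplus\fa,\qquad\text{where}\quad\fa=\bigoplus_{k\text{ odd}}\fu_k(-1).$$
It has weights $\leq0$, and $c$ identifies $\gr^W_0A$ with $R$. Let $Y$ be the affine space $c=1$ in $A$. Its points are triples $y=(b,s,a)$, where $b\in B$ has $c(b)=1$, $s$ is a splitting of $W$ on $H$ with the same image in $E_H$ as $b$, and $a=(a_k)\in\fa$. The ring of polynomial functions on $Y$ is
$$\cP=\varinjlim\nolimits_m\Sym^m(A^*),$$
where the transition maps are the multiplication by $c$. Its weights are $\geq0$, and each $W_m\cP=W_m\Sym^m(A^*)$ is a $T$-object.

Call a polynomial map from $Y$ to a $T$-object $V$ a \emph{Hodge map} if it is given by a morphism $R\to\cP\otimes V$, and similarly for $Y\times Y$. Hodge maps are stable under sums, tensor products, and composition with morphisms. The maps $b$, $s$, $a_k$ are Hodge maps. So is $s^{-1}$, which is the adjugate of $s$ under $\det H=\det\gr^WH$. Hence the components $\xi_k:Y\times Y\to\fu_k$ of
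$$\xi(y,y')=\log(s^{-1}s')$$
are Hodge maps. They change sign when $y$ and $y'$ are exchanged.
\end{para}

\begin{para}\label{ker}
Let $\lambda$ be a large positive integer, to be chosen in Lemma \ref{pos}. Put
\begin{equation}\label{e:phi}
\begin{split}
\phi(y,y')=\lambda^2\langle b,b'\rangle&-\frac{\lambda^2}{2}\sum_{k\text{ even}}\beta_k(\xi_k,\xi_k)\\
&+\sum_{k\text{ odd}}\beta_k(a_k,a'_k)+\lambda\sum_{k\text{ odd}}\beta_k(a_k-a'_k,\xi_k).
\end{split}
\end{equation}
The four kinds of terms are Hodge maps to $R(1)$, $R(k)$, $R(k-2)$, $R(k-1)$, respectively. We say that a term with values in $R(j)$ has degree $j$. Each term of degree $j$ is $(-1)^j$-symmetric in $(y,y')$.

Let $\kappa_m$ be the part of degree $m$ of $\exp\phi$. It is a $(-1)^m$-symmetric morphism $R(-m)\to W_{2m}\cP\otimes W_{2m}\cP$. We regard it also as a pairing on $(W_{2m}\cP)^*$, and as a morphism
$$\kappa_m:(W_{2m}\cP)^*(-m)\to W_{2m}\cP.$$
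Let $P_m$ be the image of this morphism. It is a $T$-object with weights in $[0,2m]$. The pairing induces a non-degenerate $(-1)^m$-symmetric morphism $P_m\otimes P_m\to R(-m)$.
\end{para}

\begin{para}\label{coord}
We compute $\gr^W\kappa_m$. By Lemma \ref{ab}, it is given by the same formulas on the affine space $c=1$ in $\gr^WA$. On that space we use the coordinates $z\in R$, $x_1\in Q$, $x_k\in\fu_k$ for $k\geq2$, and $a\in\fa$, defined by
$$b=1+\lambda^{-1}x_1+\lambda^{-2}ze,\qquad s=\exp\bigl(\lambda^{-1}(\pi x_1+x_2+\dots+x_n)\bigr).$$
This change of coordinates and its inverse are Hodge maps. Put
$$\fv=Q\oplus\bigoplus_{k\geq2}\fu_k\oplus\fa,\qquad\Sigma=\Sym(\fv),\qquad G=\Sym(R(1)\oplus\fv)=\Sigma[\zeta],$$
where $\zeta$ is the base of $R(1)$. We now write a point as $y=z\zeta+x+a\in R(1)\oplus\fv$. Let $G_d$ and $\Sigma_d$ be the parts of weight $-d$.

The rule that the formal series $\exp y$ is the evaluation at $y$ identifies $G_d$ with $(\gr^W_d\cP)^*$. The operator $N$ induces the multiplication by $\lambda^2\zeta$ on $G$. Define a bilinear form $\kappa$ on $G$ by
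$$\kappa(\exp y,\exp y')=\exp\phi(y,y').$$
For $d+d'=2m$, its restriction to $G_d\times G_{d'}$ is $\gr^W\kappa_m$. By \eqref{e:form}, the first term of $\phi$ is $z'-z+\beta(x_1,x'_1)$, and the other terms do not involve $z$ or $z'$. Hence
\begin{equation}\label{e:zeta}
\kappa(u,\zeta v)=\kappa(u,v)=-\kappa(\zeta u,v).
\end{equation}
\end{para}

\begin{lem}\label{pos}
For $\lambda\gg0$ and $0\leq d\leq n$, the form $\kappa$ is non-degenerate on $G_d$, and it polarizes $G_d^0=\{v\in G_d\mid\kappa(G_{d-2},v)=0\}$.
\end{lem}

\begin{proof}
By the Campbell--Hausdorff formula, $\lambda\xi_k$ for $k\geq2$ is a polynomial in $\lambda^{-1}$ with constant term $x'_k-x_k$. So, as $\lambda\to\infty$, $\kappa$ tends to the form $\kappa^\infty$ defined by
\begin{align*}
\phi^\infty=z'-z+\beta(x_1,x_1')&-\frac12\sum_{k\text{ even}}\beta_k(x'_k-x_k,x'_k-x_k)\\
&+\sum_{k\text{ odd}}\bigl(\beta_k(a_k,a'_k)+\beta_k(a_k-a'_k,x'_k-x_k)\bigr).
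\end{align*}
We compare it with the form $\Phi$ defined by
$$\Phi(\exp y,\exp y')=\exp\Bigl(z'-z+\beta(x_1,x'_1)+\sum_{k\geq2}\beta_k(x_k,x'_k)+\sum_{k\text{ odd}}\beta_k(a_k,a'_k)\Bigr).$$
This form also satisfies \eqref{e:zeta}. On $\Sigma$ it is the usual form on the symmetric powers of the polarized summands of $\fv$. So the $\Sigma_d$ are mutually orthogonal, and $\Phi$ polarizes each of them. It follows that $\Phi$ is non-degenerate on $G_d=\bigoplus_j\zeta^j\Sigma_{d-2j}$, and that the annihilator of $G_{d-2}$ in $G_d$ is $\Sigma_d$.

For $k$ odd, let $x_k^\flat$ denote $x_k$ regarded as an element of $\fu_k(-1)\subset\fa$. Define an $R[\zeta]$-linear map $\Theta:G\to G$, a kind of Wick ordering, by
\begin{align*}
\Theta(\exp y)=\exp\Bigl(y&-\frac12\sum_{k\text{ even}}\beta_k(x_k,x_k)\zeta^k\\
&+\sum_{k\text{ odd}}\bigl(\zeta x_k^\flat-\beta_k(a_k,x_k)\zeta^{k-1}\bigr)\Bigr).
\end{align*}
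It preserves each $G_d$ and is the identity modulo $\zeta$. So it is bijective.

We claim that $\kappa^\infty(u,v)=\Phi(\Theta u,\Theta v)$. To compute $\Phi(\Theta\exp y,\Theta\exp y')$, we may replace $\zeta$ by $-1$ in the first argument and by $1$ in the second. Omitting the index $k$, the contribution of an even $k$ to the exponent is
$$\beta(x,x')-\tfrac12\beta(x,x)-\tfrac12\beta(x',x')=-\tfrac12\beta(x'-x,x'-x).$$
For an odd $k$ the form is alternating, and the contribution is
\begin{multline*}
\beta(x,x')+\beta(a-x,a'+x')-\beta(a,x)-\beta(a',x')\\
=\beta(a,a')+\beta(a-a',x'-x).
\end{multline*}
This proves the claim.

Thus $\kappa^\infty$ is non-degenerate on every $G_d$. For $\kappa^\infty$, the annihilator of $G_{d-2}$ in $G_d$ is $\Theta^{-1}\Sigma_d$. Its projection to $G_d/\zeta G_{d-2}=\Sigma_d$ carries $\kappa^\infty$ to $\Phi$.

Now work on one stalk; all stalks are isomorphic. For $\lambda\gg0$, $\kappa$ is non-degenerate on $G_d$ for all $d\leq n$. By \eqref{e:zeta}, we then have $G_d=G_d^0\oplus\zeta G_{d-2}$. Through $G_d^0\cong\Sigma_d$, the form $\kappa$ gives a $(-1)^d$-symmetric morphism $\Sigma_d\otimes\Sigma_d\to R(d)$, which tends to $\Phi$ as $\lambda\to\infty$. By \ref{pol}, it is a polarization for $\lambda\gg0$.
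\end{proof}

We fix such a $\lambda$.

\begin{lem}\label{Pm}
For $0\leq m\leq n$, the object $P_m$ is $T$-pure of weight $m$ and contains $W_m\cP$. Its rank is at most $\binom{\rank\fv+m+1}{m}$.
\end{lem}

\begin{proof}
By Lemma \ref{ab}, the graded quotient of weight $-d$ of $P_m(m)$ is the quotient $\bar G_d$ of $G_d$ by the annihilator of $G_{2m-d}$.

Let $d\leq m$. The form $\kappa(u,\zeta^{m-d}v)=\kappa(u,v)$ on $G_d$ is non-degenerate. So $\bar G_d=G_d$, and $\zeta^{m-d}$ maps $\bar G_d$ isomorphically onto its dual $\bar G_{2m-d}$. This says that $W=W(N)[-m]$ on $P_m$.

An element $v\in G_d$ is primitive if and only if $\kappa(G_{d-2},\zeta^{m-d+1}v)=0$, that is, if and only if $v\in G_d^0$. On $G_d^0$, the form $\kappa(u,N^{m-d}v)=\lambda^{2(m-d)}\kappa(u,v)$ is a polarization. So $P_m$ is $T$-pure.

For $d\leq m$, both $\gr^W_dP_m$ and $\gr^W_d\cP$ have the rank of $G_d$. Hence $P_m\supset W_m\cP$. Finally, the primitive decomposition gives
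$$\rank P_m=\sum_{d\leq m}(m-d+1)\rank\Sigma_d.$$
Since the weights of $\fv$ are $\leq-1$, this is at most the number of monomials of degree $\leq m$ in $\rank\fv+1$ variables.
\end{proof}

\begin{para}\label{emb}
We prove Proposition \ref{key}. The Hodge map $s^{-1}$ gives a morphism
$$H\to\gr^WH\otimes\cP,\qquad v\mapsto(y\mapsto s^{-1}v).$$
It is injective, since its composition with the evaluation at any point of $Y$ is bijective. As it preserves $W$, we obtain
$$H\subset\bigoplus_{m=0}^n\gr^W_{w-m}H\otimes W_m\cP\ \subset\ H'':=\bigoplus_{m=0}^n\gr^W_{w-m}H\otimes P_m.$$
By Lemma \ref{Pm}, $H''$ is $T$-pure of weight $w$. Its weights lie in $[w-n,w+n]$, so $N^{n+1}=0$. \qed
\end{para}

\section{Proof of Theorem \ref{main}}\label{s:pf}

\begin{para}\label{gen}
Now $R$ is any subring of $\R$. We prove the theorem with $T_H$ replaced, more generally, by $T(E,\beta)$, where
$$(E,\beta)=(E_H\times_RE',\ \beta_1\oplus\beta').$$
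Here $(E',\beta')$ is any polarized extension such that $\beta'$ is perfect over $R_\Q$ and $\rank E'\leq\rank E_H$. The theorem itself is the case $E'=R$.

Apply Section \ref{s:con} over the fraction field of $R$, with $\pi$ the first projection. The object $H''$ satisfies (ii) by Lemma \ref{ab}, and it satisfies (iii). Since $\rank\fv\leq2\sum_k\rank\fu_k\leq r^2-r$, Lemma \ref{Pm} gives
$$\rank H''\leq r\binom{r^2-r+n+1}{n}.$$

It remains to find lattices. As before, we may assume that the stalks of $\gr^WH_R$ and of $\gr^WE'_R$, with their polarizations, have constant isomorphism class. An $R$-point of $Y$ identifies the stalks of $H_R$, $B_R$, $A_R$ with their graded versions. So the integers below can be chosen on one stalk. The lattices will be defined functorially from $H_R$ and $B_{t,R}$, so they will be local systems compatible with twisting.
\end{para}

\begin{para}\label{lat}
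The stalk of $\cP_R=\varinjlim\Sym^m(A_R^*)$ is a polynomial ring over $R$, with a monomial base adapted to $W$. All formulas of Section \ref{s:con} are defined over $R_\Q$.

For $d\leq n$, the form $\kappa$ on $G_d$ is perfect over $R_\Q$. To see this, note that $\Phi$ is perfect over $R_\Q$, and consider the non-zero ratio of the Gram determinants of $\kappa$ and $\Phi$. It depends only on $\lambda$, on the integer chosen in \ref{EH}, and on the isomorphism classes over $\C$ of the bilinear spaces $\gr^W_kH$ and $\gr^W_{-1}E'$. These spaces have models over $\Q$, so the ratio lies in $\Q^\times$.

Let $m\leq n$. Choose an integer $\nu>0$ such that $\nu\kappa_m$ is defined over $R$, and put
$$\Lambda_m=W_m\cP_R+\nu\kappa_m\bigl((W_{2m}\cP_R)^*\bigr)\subset P_m\cap\cP_R.$$
Then $\Lambda_m\cap W_mP_m=W_m\cP_R$. The pairing identifies $P_m/W_mP_m$ with $(W_{m-1}\cP)^*$, and $\Lambda_m/W_m\cP_R$ with $\nu(W_{m-1}\cP_R)^*$. So $\Lambda_m$ and $\Lambda_m/W_m\cP_R$ are locally free.

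By the perfectness of $\kappa$ and \eqref{e:zeta}, the map $\gr^W\kappa_m$ is onto $\gr^W_d\cP$ over $R_\Q$ for $d\leq m$. Hence $\Lambda_m\otimes\Q$ is the image of $\kappa_m$ over $R_\Q$, and the pairing on it is $R_\Q$-valued. It is perfect on $\gr^W_m$, and it is perfect between $W_{m-1}$ and the quotient by $W_m$. So it is perfect over $R_\Q$.

Put $\Lambda=\bigoplus_m\gr^W_{w-m}H_R\otimes\Lambda_m\subset H''$. Since $s^{-1}$ is an adjugate, the embedding of \ref{emb} sends $H_R$ into $\bigoplus_m\gr^W_{w-m}H_R\otimes W_m\cP_R$. The polynomials which vanish at a given $R$-point of $Y$ form a free complement to its image. So $\Lambda/H_R$ is locally free. If $\Q\subset R$, we take $H'=H''$ with the lattice $\Lambda$, and the proof is complete.
\end{para}

\begin{para}
For a general $R$ we use Zarhin's trick. Multiply the pairing by a positive integer so that $\Lambda$ is contained in its dual lattice $\Lambda^\vee$. Take an integer $\mu\geq1$ with $\mu\Lambda^\vee\subset\Lambda$. The four squares theorem gives $\alpha\in M_4(\Z)$ with ${}^t\alpha\,\alpha=\alpha\,{}^t\alpha=\mu-1$. Let $H'$ be the orthogonal sum of eight copies of $H''$, with the lattice
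$$H'_R=\{(u+\alpha v,\ v)\mid u\in\Lambda^4,\ v\in(\Lambda^\vee)^4\}.$$
The pairing of two such elements is
$$\langle u,u'\rangle+\langle u,\alpha v'\rangle+\langle\alpha v,u'\rangle+\mu\langle v,v'\rangle\in R.$$
If $(x,y)$ is in the dual of $H'_R$, then $x\in(\Lambda^\vee)^4$ and ${}^t\alpha x+y\in\Lambda^4$. So $y\in(\Lambda^\vee)^4$ and $x-\alpha y\equiv\mu x\equiv0$ modulo $\Lambda^4$. Thus $H'_R$ is self-dual. It contains the first copy of $\Lambda$, with quotient $\Lambda^3\oplus(\Lambda^\vee)^4$. This gives (i) and (iv), and proves Theorem \ref{main}. \qed
\end{para}

\begin{para}\label{lear}
We prove Corollary \ref{line}. In the case (a), $\cE=\cO_X^\times$, so $T_H=T(L)$ for a line bundle $L$. All sections are good by \ref{pure}.

In the case (b), let $B$ be a local biextension of any polarized extension $(E,\beta)$. Let $f_j$ be equations of the local branches of $D$, and let $N_j$ be the logarithms of the monodromies around them.

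Let $M$ be the relative monodromy filtration of $N_j$ on $E_\Q$. Since $N_jM_0E_\Q\subset M_{-2}Q_\Q\subset N_jQ_\Q$, there is $b\in B_\Q$ with $c(b)=1$ and $N_jb=\mu_je$, $\mu_j\in\Q$. If $(b',\mu_j')$ is another such pair, then
$$\mu_j'=\langle b,N_jb'\rangle=-\langle N_jb,b'\rangle=\mu_j.$$
So $\mu_j$ depends only on $B$ and the branch. Twisting by $g+\sum r_jz_{f_j}$ replaces $\mu_j$ by $\mu_j-r_j$.

Impose $0\leq\mu_j<1$ for all branches if $R=\Z$, and $\mu_j=0$ if $R=\Q$. The biextensions which satisfy this form a torsor under $\cO_X/R=\cO_X^\times\otimes R$. As $X$ is compact, it follows that \emph{$\cH(X)$ lies in the image of $\Pic(X)\otimes R$}. Hence $T_H\cong T(L)$ for a line bundle $L$, after multiplying $\beta_1$ by a positive integer if $R=\Q$.

Let $q$ be a local generator of $L$ and let $f=\prod f_j$. Sending the generator $qf^{-m}$ to $q-mz_f$ identifies $T(L(mD))$ with $T(L)$. Every germ of $M_X$ divides a power of $f$. So \ref{pure} (A) and compactness show that \emph{every $T(L)$-pure object is a PLH on $X_{L(mD)}$ for $m\gg0$}. \qed
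\end{para}

\section{Study of the twist}

We first recover a biextension from an arbitrary $T$-pure object.

\begin{prop}\label{nec}
Let $R$ be a field and let $X$ be connected. Suppose that $H$ is a subobject of a $T$-pure object $P$ with $N\neq0$. Then there are a polarized extension $(E,\beta)$ with $T(E,\beta)\cong T$ and a morphism $\pi:E\to E_H$ compatible with $c$.
\end{prop}

\begin{proof}
Let $w'$ be the weight of $P$, and let $\fg\subset\End(P)$ be the Lie algebra of the pairing. For a polarized Hodge structure, the form $-\tr(uv)$ polarizes this Lie algebra. So, by \ref{pure} (A) and (B), $\fg$ with this form is $T$-pure of weight $0$.

Let $\delta$ act on $\gr^W_kP$ by $k-w'$. Let $N^+:\gr^WP\to\gr^WP(1)$ be the morphism with $[N^+,N]=\delta$ given by the primitive decomposition. Then $2\tr(N^+N)=\tr(\delta^2)>0$. Consider the $T$-object
$$A=\{(c,y)\in R\oplus W_0\fg\mid\gr^W(y)=c\delta,\ [N,y]=2cN\}.$$
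The map $c$ is onto by the Jacobson--Morozov theorem, and its kernel is $W_{-1}\fg\cap\Ker(\ad N)$. Define a morphism
$$\rho:W_{-2}A\to R(1),\qquad\rho(v)=\tr(N^+\bar v)/\tr(\delta^2),$$
where $\bar v$ is the class of $v$ in $\gr^W_{-2}\fg$. We have $\rho(2N)=1$. Put $B=A/\Ker\rho$ and $E=A/W_{-2}A$, and let $e\in B$ be the class of $2N$. Then $N$ acts on $B$ by $b\mapsto c(b)e$.

For $(c,y)$ and $(c',y')$ in $A$, put $\psi=[y,y']+cy'-c'y$. It commutes with $N$. It lies in $W_{-2}\fg$, because $\ad\delta=-1$ on $\gr^W_{-1}\fg$. If $y'\in W_{-2}\fg$, then $\psi\equiv-cy'$ modulo $W_{-3}\fg$. Hence $-\rho(\psi)$ defines an alternating morphism $B\otimes B\to R(1)$ with $\langle b,e\rangle=c(b)$. On $Q=\Ker(\ad N)\cap\gr^W_{-1}\fg$, it induces $\beta(v,v')=-\rho([v,v'])$.

For $v\in Q$, the element $u=[N^+,v]$ of $\gr^W_1\fg$ satisfies $[N,u]=v$, so it is primitive. With the same notation for $v'$, we have
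$$-\tr(u[N,u'])=-\tr(N^+[v,v'])=\tr(\delta^2)\,\beta(v,v').$$
So $\beta$ is a polarization. Each $B_t$ is a biextension of $(E,\beta)$, and $t\mapsto B_t$ is an isomorphism $T\cong T(E,\beta)$.

It remains to define $\pi$. For $(c,y)\in A$, the endomorphism $y-c(k-1-w')$ of $W_kP/W_{k-2}P$ kills $\gr^W_{k-1}P$. So it gives a map $\gr^W_kP\to W_kP/W_{k-2}P$ which lifts $c\cdot\id$. This map sends $\gr^W_kH$ into $(W_kH+W_{k-1}P)/W_{k-2}P$, which is the pushout of $W_kH/W_{k-2}H$ along $\gr^W_{k-1}H\to\gr^W_{k-1}P$. An orthogonal projection $\gr^W_{k-1}P\to\gr^W_{k-1}H$ retracts this pushout onto $W_kH/W_{k-2}H$. We obtain a morphism $A\to E_H$ compatible with $c$. It factors through $E$ because $W_{-2}E_H=0$.
\end{proof}

\begin{para}
We prove Theorem \ref{crit}. Clearly (b) implies (a).

Assume (c), and write $[T]=\varepsilon h(H)+h(E',\beta')$. By \ref{add}, $T$ is the torsor of $(E_H\times_RE',\varepsilon\beta_1\oplus\beta')$. So Proposition \ref{key} gives (b). This implication holds for every $H$.

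Assume (a). Since $H$ has two weights, $N\neq0$. Take $(E,\beta)$ and $\pi$ as in Proposition \ref{nec}. By \ref{pol}, $\beta'=\beta-\varepsilon\pi^*\beta_1$ is a polarization for a small rational $\varepsilon>0$. The map $(\id,\pi)$ is an isometry from $(Q,\beta)$ into $(Q\oplus\fu_1,\beta'\oplus\varepsilon\beta_1)$. If $Q^\perp$ is the orthogonal complement of its image, then
$$E\times_RE_H\cong E\times_R(R\oplus Q^\perp).$$
By \ref{add}, this gives $h(E,\beta')+\varepsilon h(H)=h(E,\beta)=[T]$, which is (c). \qed
\end{para}

\begin{para}
We prove Theorem \ref{special} (a). Here the Griffiths transversality imposes no condition on $X$. Let $E'$ have the local system and the weight filtration of $E_H$, and the Hodge filtration
$$F^pE'=F^{p-1}\fu_1\ \ (p\geq1),\qquad F^0E'=F^0E_H,\qquad F^pE'=F^{p+1}E_H\ \ (p\leq-1).$$
A Hodge type $(p,q)$ of $\fu_1$ becomes $(p+1,q-1)$ if $p\geq0$, and $(p-1,q+1)$ if $p<0$. So $(E',-\beta_1)$ is a polarized extension.

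By the proof of Proposition \ref{bi}, a biextension is determined by its local system, its pairing, $e$, and $F^0$. Changing the signs of the pairing and of $e$ turns a biextension of $(E_H,\beta_1)$ into one of $(E',-\beta_1)$, and changes $N$ into $-N$. Hence $h(E',-\beta_1)=-h(H)$. With this choice in \ref{gen}, the torsor has a global section, and this section is good by \ref{pure}. \qed
\end{para}

\begin{para}
We prove Theorem \ref{special} (b). We may assume that $X$ is connected and that $H$ has at least two weights. The splitting condition says that $E_H$ has a global flat section with $c=1$. This may be tested over $\R$. We use that an exact semi-definite $(1,1)$-form on a compact K\"ahler manifold is zero.

Suppose that $H$ is embedded in a PLH on $X\times S$. Proposition \ref{nec} gives $(E,\beta)$ with trivial torsor, and $\pi:E\to E_H$. In the notation of \ref{curv}, $\omega$ is exact. So $\eta=0$, and $\pi(\sigma)$ is the required flat section.

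Conversely, let $\sigma_0$ be a flat section of $E_{H,R}$ with $c=1$, and apply \ref{curv} to $E_H$. Then $\eta=d(\sigma-\sigma_0)$, so $\omega$ is exact. Hence $\sigma$ is flat, and in particular holomorphic. The formula \eqref{e:form} defines a global local system $B_R=R\sigma_0\oplus\fu_{1,R}\oplus Re$ with a pairing. The section $\sigma$ lifts to a global section $b_0$ of $B_\cO$, which defines $F$ as in the proof of Proposition \ref{bi}. So $T_H$ is trivial, and Theorem \ref{main} gives the embedding. \qed

Together with Corollary \ref{line}, this proves the assertions in \ref{ex}.
\end{para}

\begin{para}
We prove Theorem \ref{special} (c). Let $X$ be the nodal special fiber of the Tate curve $\mathbb G_m/v^\Z$ over the $v$-disc, with the induced log structure, and let $u$ be the coordinate of $\mathbb G_m$. Let $H$ be the tautological extension of $\Z$ by the first homology of the fibers.

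Explicitly, $H_\Z$ has a local base $e_0,e_1,e_2$, $W_{-1}$ is spanned by $e_1,e_2$, $F^1=0$, $F^{-1}=H_\cO$, and $F^0$ is spanned by $e_0+z_ue_2$ and $e_1+z_ve_2$. When $u$ is replaced by $vu$, $e_0$ is replaced by $e_0+e_1$. Let $N_u$ and $N_v$ be the logarithms of the monodromies in $\arg u$ and $\arg v$. Then $N_u e_0=e_2=N_ve_1$, and the other values on the base are $0$. The monodromy cone at the node is generated by $N_v$ and $N_v+N_u$. Each of its non-zero elements is non-zero on $e_1$, so $H$ is admissible.

Suppose that $H$ is embedded in a PLH $H'$ of weight $w'$ on $X\times S$. On $H'_\R$, put $N_x=N+N_v+xN_u$ for $x\in\R$. The infinite cyclic covering of $X^{\log}$ on which $u$ is defined is homotopy equivalent, by $(\arg u,\arg v)$, to a torus. The covering transformation therefore gives a monodromy operator $\gamma$ with $\gamma N_x\gamma^{-1}=N_{x+1}$.

Consider the nilpotent orbit at the node. By \cite{CK} and \cite{Sc} (6.16), the filtration $M=W(N_x)[-w']$ is independent of $x\in(0,1)$, the pair $(M,F)$ is a mixed Hodge structure polarized by these $N_x$, and $N$, $N_u$, $N_v$ are morphisms of type $(-1,-1)$.

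The set of real $x$ with $W(N_x)[-w']\neq M$ is the zero set of a non-zero polynomial, so it is finite. Hence $\gamma M=M$. The set is therefore stable under $x\mapsto x+1$, so it is empty. By continuity, every $N_x$ polarizes $(M,F)$.

The mixed Hodge structure $\gr^MH'$ is split over $\R$. So, on $\gr^MH'$, the filtration $\exp(iN_x)F$ lies in the period domain for every $x$ (\cite{CKS} (3.12)). Thus $z\mapsto\exp(zN_u+i(N+N_v))F$ is a horizontal holomorphic map from $\C$ to a period domain. Such a map is constant, by the negativity of the horizontal curvature (\cite{GS} Section 9). So $N_u$ preserves $F$ on $\gr^MH'$. Being a morphism of type $(-1,-1)$, it vanishes on $\gr^MH'$, and hence on $H'$. This contradicts $N_ue_0=e_2$. \qed
\end{para}

\begin{para}
We prove Theorem \ref{special} (d). Let $J$ be the Albanese variety of $X$, with a polarization. The torsor of the tautological extension of $\Z$ by $H_1(J,\Z)$ on $J$ is $T(L_0)$ for a line bundle $L_0$. By \ref{curv}, $c_1(L_0)$ is non-degenerate. So the translates of $L_0$ exhaust $L_0\otimes\Pic^0(J)$. Pull back by all translates of an Albanese map. We obtain a class $h_0$ with $h_0+\Pi\subset\cH(X)$, where the $\Q$-subspace $\Pi\subset H^1(X,\cE)$ is the image of $\Pic^0(X)$.

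By \ref{lear}, $\cH(X)$ spans a finite dimensional space modulo $\Pi$. Choose $h_1,\dots,h_k\in\cH(X)$ which span it. Choose $L$ such that $[T(L)]$ is a positive multiple of $h_0+\dots+h_k$. Given $H$, write $h(H)=\sum_{j\geq1}a_jh_j+p$ with $a_j\in\Q$ and $p\in\Pi$. For a large integer $a$,
$$a(h_0+\dots+h_k)-h(H)=a(h_0-p/a)+\sum_{j\geq1}(a-a_j)h_j\in\cH(X).$$
By the implication (c)$\Rightarrow$(b) of Theorem \ref{crit}, $H$ is a subobject of a $T(L)$-pure object of weight $w$. By \ref{lear}, this object is a PLH on $X_{L(mD)}$ for $m\gg0$. For the last assertion, take a Zariski open covering which trivializes $L$ and $\cO_X(D)$. \qed
\end{para}

\begin{para}
Finally, we prove Proposition \ref{low}. Let $C$ be an elliptic curve, let $g=a^2$, and let $X=C^g=\Ext^1(\Z^a,H_1(C,\Z)^a)$. Let $H_0$ be the tautological extension on $X$, of rank $3a$. Take a constant polarized Hodge structure $V$ of rank $2$ and weight $-n$, and distinct characters $\chi_1,\dots,\chi_a:\pi_1(X)\to\{\pm1\}$. Put
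$$H=H_0\oplus\bigoplus_j\chi_j\otimes V.$$

Suppose that $H$ is embedded in a PLH $H'$ on $X_L$. The weight of $H'$ is $\geq0$. Take $(E,\beta)$ and $\pi$ over $\Q$ as in Proposition \ref{nec}. The form $\eta$ of $E$ is injective on tangent spaces, since its image under $\pi$ is. By \ref{curv}, $c_1(L)$ is a non-degenerate alternating form on $\pi_1(X)$.

The group $\Gamma=\pi_1(X_L^{\log})$ is a central extension of $\pi_1(X)$ by $\Z$, with commutator form $\pm c_1(L)$. The generator of $\Z$ acts on $H'$ by $\exp N$. So for $\gamma,\gamma'\in\Gamma$, a power of $\mathrm{Ad}(\gamma)-1$ kills $\gamma'$ in $\End(H'_\C)$. Hence the semisimple parts of the elements of $\Gamma$ commute with $\Gamma$, and $H'_\C$ is the direct sum of their common eigenspaces.

The $\chi_j\otimes V$ lie in $a$ distinct eigenspaces. Let $Z$ be one of them. Then $W_{-n}Z\neq0$, so $N^n\neq0$ on $Z$. Suitable linear combinations of the logarithms of the unipotent parts of elements of $\Gamma$ give operators $p_1,\dots,p_g,p'_1,\dots,p'_g$ on $Z$ which commute with $N$ and satisfy
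$$[p_i,p'_j]=\delta_{ij}N,\qquad[p_i,p_j]=[p'_i,p'_j]=0.$$
For a polynomial $f$ and a multi-index $\alpha$, we have $\ad(p)^\alpha f(p')=N^{|\alpha|}(\partial^\alpha f)(p')$. Taking $|\alpha|=\deg f$, we see that the monomials of degree $\leq n$ in the $p'_j$ are linearly independent in $\End(Z)$. Thus $(\dim Z)^2\geq\binom{g+n}{n}\geq a^{2n}/n!$, and $\rank H'\geq a^{n+1}/\sqrt{n!}$. \qed
\end{para}

\begin{thebibliography}{99}

\bibitem{BBT}
{\sc Bakker, B., Brunebarbe, Y., Tsimerman, J.},
{\em Quasiprojectivity of images of mixed period maps}, arXiv:2006.13709.

\bibitem{CK}
{\sc Cattani, E., Kaplan, A.},
{\em Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure},
Invent.\ Math.\ {\bf 67} (1982), 101--115.

\bibitem{CKS}
{\sc Cattani, E., Kaplan, A., Schmid, W.},
{\em Degeneration of Hodge structures},
Ann.\ of Math.\ {\bf 123} (1986), 457--535.

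\bibitem{GGR}
{\sc Green, M., Griffiths, P., Robles, C.},
{\em Analog of Satake--Baily--Borel for period maps}, arXiv:2010.06720.

\bibitem{GS}
{\sc Griffiths, P., Schmid, W.},
{\em Locally homogeneous complex manifolds},
Acta Math.\ {\bf 123} (1969), 253--302.

\bibitem{H1}
{\sc Hain, R.},
{\em Biextensions and heights associated to curves of odd genus},
Duke Math.\ J.\ {\bf 61} (1990), 859--898.

\bibitem{H2}
{\sc Hain, R.},
{\em Normal functions and the geometry of moduli spaces of curves}, arXiv:1102.4031.

\bibitem{Ka}
{\sc Kashiwara, M.},
{\em A study of variation of mixed Hodge structure},
Publ.\ R.I.M.S., Kyoto Univ.\ {\bf 22} (1986), 991--1024.

\bibitem{KNU08}
{\sc Kato, K., Nakayama, C., Usui, S.},
{\em $\mathrm{SL}(2)$-orbit theorem for degeneration of mixed Hodge structure},
J.\ Algebraic Geometry {\bf 17} (2008), 401--479.

\bibitem{KNU3}
{\sc Kato, K., Nakayama, C., Usui, S.},
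{\em Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits},
J.\ Algebraic Geometry {\bf 22} (2013), 671--772.

\bibitem{KNU}
{\sc Kato, K., Nakayama, C., Usui, S.},
{\em Mixed objects are embedded into log pure objects},
Osaka J.\ Math.\ {\bf 62} (2025), 445--465. Numbers refer to arXiv:2212.10970.

\bibitem{KU}
{\sc Kato, K., Usui, S.},
Classifying spaces of degenerating polarized Hodge structures,
Ann.\ Math.\ Studies {\bf 169}, Princeton Univ.\ Press, 2009.

\bibitem{PP}
{\sc Pearlstein, G., Peters, C.},
{\em Differential geometry of the mixed Hodge metric}, arXiv:1407.4082.

\bibitem{Sc}
{\sc Schmid, W.},
{\em Variation of Hodge structure: the singularities of the period mapping},
Invent.\ Math.\ {\bf 22} (1973), 211--319.

\bibitem{Z}
{\sc Zarhin, Yu.\ G.},
{\em A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction},
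Invent.\ Math.\ {\bf 79} (1985), 309--321.

\end{thebibliography}
\end{document}
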